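\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
\title{\bf Complete stationary surfaces in $\mathbb{R}^4_1$ with prescribed total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We determine all values of the total Gaussian curvature of complete spacelike stationary surfaces in $\R^4_1$, for every topological and conformal type, orientable or not. The Cohn-Vossen inequality $-\int K\dd M\ge-2\pi\chi(M)$ is the only restriction. This remains true when the normal curvature is also required to be integrable, except that a non-flat plane then has the sharp bound $-\int K\dd M\ge2\pi$. In particular, the conjecture of Ma and Wang that total curvature $4\pi$ forces a surface to be algebraic is false, and we give an explicit counterexample. The main tool is that every Riemannian metric on an open surface is a fine $C^1$ limit of metrics of stationary immersions. We also show that the Ma--Wang classification holds as soon as one Gauss map takes three values only finitely often.

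\medskip
{\bf Keywords:} stationary surface, finite total Gaussian curvature, non-algebraic end, Runge approximation, non-orientable surfaces

\medskip
{\bf MSC(2020): 53A10, 53C42, 53C50, 30E10}

\section{Introduction}

A spacelike surface with zero mean curvature in the Lorentz space $\R^4_1$ is called \emph{stationary}. Ma, Wang and Wang \cite{MWW} developed the global theory of such surfaces (see \cite{AP} for earlier work) from the representation
\begin{equation}\label{eq-W}
\bx=2\re\int\Big(\phi+\psi,\,-\ii(\phi-\psi),\,1-\phi\psi,\,1+\phi\psi\Big)\dd h .
\end{equation}
Here the Gauss maps $\phi,\psi$ are meromorphic and $\dd h$ is holomorphic. The surface is \emph{algebraic} if these data extend meromorphically to a compact Riemann surface.

A complete minimal surface of finite total curvature in $\R^3$ is algebraic, and if $-\int K\dd M=4\pi$ it is a catenoid or an Enneper surface \cite{Osserman}. Ma and Wang \cite{MW} proved the following counterpart: \emph{a complete, immersed, algebraic stationary surface in $\R^4_1$ with $-\int K\dd M=4\pi$ is a generalized catenoid or a generalized Enneper surface.} In the algebraic class $4\pi$ is the least value for a non-flat surface, and the values in the orientable case are multiples of $4\pi$. They also obtained the bound $2\pi(g+3)$ for non-orientable algebraic surfaces whose double cover has genus $g$. Algebraic surfaces with total curvature $6\pi$ and $8\pi$ were studied afterwards in \cite{Ma,XM}, and surfaces with special Gauss image in \cite{MWY,OCY}.

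In $\R^4_1$ there are non-algebraic surfaces of finite total curvature. The examples in \cite{MWW,MW} have total curvature $4\pi k$ or $2\pi(2k-1)$ with an integer $k\ge2$. At the end of \cite[Section~5]{MW} it is conjectured that none has total curvature $4\pi$, so that the word ``algebraic'' could be deleted from the classification.

We disprove this conjecture and determine exactly which values occur. By Huber's theorem, a complete surface with $\int|K|\dd M<\infty$ is \emph{finitely punctured}: it is conformal to a closed surface, possibly non-orientable, minus a finite non-empty set. Two finiteness conditions are in use, $\int|K|\dd M<\infty$ in \cite{MW} and $\int|-K+\ii K^\perp|\dd M<\infty$ in \cite{MWW}, where $K^\perp$ is the normal curvature. Our main result covers both.

\bigskip\noindent
{\bf Theorem A}~~Let $M$ be a finitely punctured surface with any given conformal structure, orientable or not, and let $T\in\R$.
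\begin{enumerate}
\item[(1)] There is a complete conformal stationary immersion $M\to\R^4_1$ with $\int|K|\dd M<\infty$ and $-\int K\dd M=T$ if and only if $T\ge-2\pi\chi(M)$.
\item[(2)] There is a non-flat such immersion which also satisfies $\int|K^\perp|\dd M<\infty$ if and only if
\[
T\ge-2\pi\chi(M)\quad\text{when }M\ne\C,\qquad T\ge2\pi\quad\text{when }M=\C.
\]
\end{enumerate}
In both parts, whenever the immersion exists it can be chosen non-flat and non-algebraic.

\bigskip
Thus the total curvature is not quantized. The value $4\pi$ occurs on exactly the twelve topological types with $\chi(M)\ge-2$, six of them non-orientable, and on every finitely punctured conformal structure of these types. For a non-orientable surface with $r$ ends, the sharp bound that replaces $2\pi(g+3)$ is $2\pi(g+r-1)$. Comparing (1) and (2) for $M=\C$ shows that integrability of $K$ does not imply that of $K^\perp$. This answers a question raised in \cite[Section~2]{MWW}.

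Behind Theorem~A is a flexibility property of all open surfaces.

\bigskip\noindent
{\bf Theorem B}~~Let $(M,g_0)$ be any non-compact Riemannian surface, with Gaussian curvature $K_0$ and area element $\dd M_0$. Let $\varepsilon$ be a positive continuous function on $M$ and let $\varepsilon_0>0$. Then there is a non-flat, non-algebraic stationary immersion $M\to\R^4_1$ with induced metric $\ee^{2v}g_0$, such that
\[
|v|+|\dd v|<\varepsilon\quad\text{on }M,\qquad \int_M|K\dd M-K_0\dd M_0|<\varepsilon_0 .
\]

\bigskip
The classification of \cite{MW} therefore needs some hypothesis beyond finite total curvature. A weak assumption on a single Gauss map is enough.

\bigskip\noindent
{\bf Theorem C}~~Let $\bx:M\to\R^4_1$ be a complete stationary immersion with $\int|K|\dd M<\infty$ and $-\int K\dd M=4\pi$. Suppose that one of its Gauss maps (on the double cover if $M$ is non-orientable) takes each of three distinct values at most finitely many times. Then $\bx$ is a generalized catenoid or a generalized Enneper surface.

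\bigskip
The idea of Theorem~B is as follows. The Gauss and Ricci equations form one complex Liouville equation, whose coefficient is built from the two Hopf differentials. Multiplying these by $\ee^{f}$ and $\ee^{-f}$, with $f$ holomorphic, multiplies the coefficient by $\ee^{2\ii\im f}$. We use Runge's theorem to make this phase oscillate with a prescribed average, and we use the values of $f$ along a graph to close the periods. Prescribing averages by oscillation is the principle of convex integration \cite{Gromov}, and phases of the form $\ee^{f-\bar f}$ are familiar from Bukhgeim's work on inverse problems \cite{Bukhgeim}. Closing periods by holomorphic approximation along curves is a standard method for minimal surfaces in $\R^n$ \cite{AFL,AL}.

Section~2 collects the basic equations. Section~3 contains the explicit counterexample, which is independent of the later sections. Theorems B, A and C are proved in Sections 4, 5 and 6. Two technical lemmas are proved in Appendices A and B.

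\section{Preliminary}

All surfaces $M$ are connected and have no boundary. In a conformal coordinate $z$ we write the metric as $\ee^{2\omega}|\dd z|^2$ and the Euclidean area element as $\dd\sigma$. The surface \eqref{eq-W} satisfies
\begin{equation}\label{eq-metric}
\ee^{2\omega}=4|\phi-\bar\psi|^2|h'|^2,\qquad
(-K+\ii K^\perp)\dd M=\frac{4\phi_z\bar\psi_{\bar z}}{(\phi-\bar\psi)^2}\,\dd\sigma ,
\end{equation}
see \cite{MWW}. We use the following intrinsic results.

\begin{theorem}[Cohn-Vossen \cite{CV}, Huber \cite{Huber1,Huber2}; see also \cite{HT}]\label{thm-huber}
A complete non-compact surface with $\int|K|\dd M<\infty$ is finitely punctured, and $-\int K\dd M\ge-2\pi\chi(M)$. On a small coordinate disc centered at a puncture, $\omega$ is the sum of the logarithmic potential of $\Delta\omega\in L^1$, a multiple of $\log|z|$, and a function harmonic on the whole disc.
\end{theorem}

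If $M=\C$ and $K$ is integrable with $T=-\int K\dd M$, then the mean $\omega^\sharp(r)$ of $\omega$ over $|z|=r$ satisfies $2\pi r(\omega^\sharp)'(r)=\int_{|z|<r}\Delta\omega\,\dd\sigma\to T$. Hence
\begin{equation}\label{eq-mean}
\omega^\sharp(r)=\Big(\frac{T}{2\pi}+o(1)\Big)\log r\qquad(r\to\infty).
\end{equation}

Now fix a non-compact surface $M$ with a metric $g_0=\ee^{2\omega_0}|\dd z|^2$ and Laplacian $\Delta_0$. Let $\tM$ be its orientation double cover, with the anti-holomorphic deck involution $I$. It has two components when $M$ is orientable. Functions on $M$ are identified with $I$-invariant functions on $\tM$.

Call a holomorphic quadratic differential $A$ on $\tM$ \emph{admissible} if it vanishes identically on no component. The square of the differential of a locally non-constant holomorphic function is an example. Using the same letter for a differential and its local coefficient, put
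\[
B=-\overline{I^*A},\qquad \rho_A=8\ee^{-4\omega_0}A\bar B .
\]
Then $B$ is holomorphic, and $\rho_A$ is a smooth complex function on $M$ with discrete zeros. Let $\mathcal O_-$ be the real vector space of holomorphic functions $f$ on $\tM$ with $f\circ I=-\bar f$. For such $f$, the function $\im f$ descends to $M$. Replacing $A$ by $\ee^fA$ replaces $B$ by $\ee^{-f}B$, and
\begin{equation}\label{eq-phase}
\rho_{\ee^fA}=\ee^{2\ii\im f}\rho_A,\qquad \rho_{\ee^{-\ii f}A}=\ee^{2\im f}\rho_A .
\end{equation}

Given $u=v+\ii\theta\in C^1(M,\C)$, set $\omega=\omega_0+v$, $\Omega=\ee^{-\ii\theta}A$ and $\Omega^*=\ee^{\ii\theta}B$. Consider on $\tM$ the structure equations of \cite[Section~2]{MWW} for a surface with null normals $\by,\by^*$, $\langle\by,\by^*\rangle=1$:
\begin{equation}\label{eq-structure}
\begin{aligned}
\bx_{zz}&=2\omega_z\bx_z+\Omega^*\by+\Omega\by^*,& \bx_{z\bar z}&=0,\\
\by_z&=\ii\theta_z\by-2\ee^{-2\omega}\Omega\,\bx_{\bar z},&
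\by^*_z&=-\ii\theta_z\by^*-2\ee^{-2\omega}\Omega^*\bx_{\bar z}.
\end{aligned}
\end{equation}
The involution $I$ preserves the metric $\ee^{2v}g_0$, reverses the connection form $\ii\theta_z\dd z-\ii\theta_{\bar z}\dd\bar z$, and pulls $\Omega\dd z^2$ back to $-\overline{\Omega^*\dd z^2}$. So the system descends to $M$ under the identification $\by\circ I=-\by^*$.

A \emph{frame} at $p\in M$ is a quadruple $(e_1,e_2,\by,\by^*)$ at one of the two lifts of $p$, where $(\ee^ve_1,\ee^ve_2)$ is a positive $g_0$-orthonormal basis. Any two frames at $p$ differ by an element of $SO^+(3,1)$. Indeed, the change of lift
\[
(e_1,e_2,\by,\by^*)\mapsto(e_1,-e_2,-\by^*,-\by)
\]
preserves the orientation and the timelike vector $\by-\by^*$.

Let $c$ be a path with frames chosen at its endpoints. Along $c$, \eqref{eq-structure} is a linear ordinary differential system. Solve it, starting from the origin and a fixed standard frame of $\R^4_1$. The final position and frame define the \emph{transport}
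\[
H_c(u,A)\in G:=SO^+(3,1)\ltimes\R^4_1 .
\]
It is multiplicative under concatenation of paths. It depends only on the values of $u,\dd u,A,B$ along a lift of $c$, and continuously so in the uniform norm.

\begin{lemma}\label{lem-bonnet}
Let $\Sigma\subset M$ be a connected graph with infinitely many vertices such that $\pi_1(\Sigma)\to\pi_1(M)$ is onto, and fix a frame at each vertex. Suppose that $A$ is admissible, that $u=v+\ii\theta$ is a smooth solution of
\begin{equation}\label{eq-liouville}
\Delta_0u-K_0=\rho_A\,\ee^{-2u},
\end{equation}
and that $H_c(u,A)=1$ for every edge $c$. Then there is a non-flat, non-algebraic stationary immersion $M\to\R^4_1$ with metric $\ee^{2v}g_0$ and
\[
(-K+\ii K^\perp)\dd M=\rho_A\,\ee^{-2u}\dd M_0 .
\]
\end{lemma}

\begin{proof}
The Codazzi equations for \eqref{eq-structure} say that $A$ and $B$ are holomorphic. The Gauss and Ricci equations are the real and imaginary parts of
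\[
(\omega+\ii\theta)_{z\bar z}=2\ee^{-2\omega}\Omega\overline{\Omega^*},
\]
which is \eqref{eq-liouville}. So the system is integrable, and $-K+\ii K^\perp=8\ee^{-4\omega}\Omega\overline{\Omega^*}$. Its monodromy is trivial by the hypothesis on $\Sigma$, which gives the immersion.

If $K\equiv0$, then $A\bar B\ee^{-2\ii\theta}$ is purely imaginary, so $\theta$ is harmonic away from the zeros of $AB$. Then \eqref{eq-liouville} shows that $A\bar B\ee^{-2\ii\theta}$ is also real. This is impossible for admissible $A$.

Finally, the frames at all vertices are sent to the same frame of $\R^4_1$. Hence the Gauss map $[\by]$ takes one value infinitely often on some component of $\tM$. It is non-constant there because $\Omega\not\equiv0$, so the surface is not algebraic.
\end{proof}

\section{Explicit non-algebraic examples with $-\int K\dd M=4\pi$}

\begin{example}\label{exa}
Let $a\in\C\setminus\mathbb Z$. Let $p_0,p_1$ and $q_0,q_1$ be the even and odd solutions of the Weber equations
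\[
p''=(z^2+2a+1)p,\qquad q''=(z^2-2\bar a-1)q,
\]
normalized by $p_0(0)=p_1'(0)=q_0(0)=q_1'(0)=1$. Put
\[
c_0=\frac{1}{2\sqrt\pi}\,\Gamma\Big(-\frac a2\Big)\Gamma\Big(\frac{1+a}2\Big),\qquad
c_1=-\frac{2}{\sqrt\pi}\,\Gamma\Big(\frac{1-a}2\Big)\Gamma\Big(1+\frac a2\Big).
\]
On $M=\C$ take the Weierstrass data
\[
\phi=\frac{c_0p_0}{c_1p_1},\qquad\psi=-\frac{q_1}{q_0},\qquad\dd h=c_1p_1q_0\,\dd z .
\]
\end{example}

\begin{proposition}\label{prop-exa}
For $a=1+\ii\nu$ with $\nu\ne0$ real and sufficiently small, Example~\ref{exa} is a complete, immersed, non-algebraic stationary surface with
\[
\int|-K+\ii K^\perp|\dd M<\infty,\qquad-\int K\dd M=4\pi .
\]
\end{proposition}

\begin{proof}
The integrand in \eqref{eq-W} is entire. The Schwarzian derivative of $\phi$ is $-2(z^2+2a+1)$, which does not tend to $0$ at infinity, so $\phi$ is not rational. Put $F=c_0p_0\overline{q_0}+c_1p_1\overline{q_1}$. Both Wronskians equal $1$, and \eqref{eq-metric} gives
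\begin{equation}\label{eq-F}
\ee^{2\omega}=4|F|^2,\qquad(-K+\ii K^\perp)\dd M=4c_0c_1F^{-2}\dd\sigma .
\end{equation}
We must show that $F$ has no zeros and find its growth.

For $s>0$ put $t=(1-s^2)/(1+s^2)$ and
\[
m(s)=\frac{s^{-1-a}}{\sqrt{1+s^2}},\qquad
e(s,z)=\exp\Big(\frac t2(z^2-\bar z^2)-\frac{2s}{1+s^2}|z|^2\Big).
\]
Differentiation gives
\[
(\partial_z^2-z^2)e=(2s\partial_s+t)e=-(\partial_{\bar z}^2-\bar z^2)e,\qquad-2(sm)'+tm=(2a+1)m .
\]
Suppose first that $-1<\re a<0$. Integration by parts shows that $\int_0^\infty me\,\dd s$ satisfies the equation of $p$ in $z$ and that of $\bar q$ in $\bar z$. It is even. By the Beta integral, its value and its mixed second derivative at $0$ are $c_0$ and $c_1$. So it equals $F$.

Write $\lambda=2|z|^2$, $\gamma=(1+\ii s\sin(2\arg z))/(1+s^2)$ and $\widehat F=\ee^{-(z^2-\bar z^2)/2}F$, so that $|\widehat F|=|F|$. We have obtained
\[
\widehat F=c_0+\int_0^\infty m(s)\big(\ee^{-\lambda s\gamma}-1\big)\dd s .
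\]
Since $F$ is meromorphic in $a$, this persists for $0<\re a<1$. In that strip $\Gamma(-a)\lambda^a=\int_0^\infty s^{-1-a}(\ee^{-\lambda s}-1)\dd s$. Therefore
\begin{equation}\label{eq-J}
\widehat F=c_0+\Gamma(-a)\lambda^a+J,\qquad
J=\int_0^\infty s^{-1-a}\Big[\frac{\ee^{-\lambda s\gamma}-1}{\sqrt{1+s^2}}-(\ee^{-\lambda s}-1)\Big]\dd s .
\end{equation}
The bracket is $O(s^2)$ at $s=0$, so \eqref{eq-J} continues to $0<\re a<2$, $a\ne1$.

Now let $a=1+\ii\nu$. We always have $|\gamma|\le1$ and $\re\gamma>0$. For $s\le1$ we also have $|\gamma-1|\le s$ and $\re\gamma\ge\frac12$, so the modulus of the bracket is at most $s^2\min(2,\lambda)+\lambda s^2\ee^{-\lambda s/2}$. For $s\ge1$ it is at most $2\min(2,\lambda s)$. Hence
\[
|J|\le C\min(1,\sqrt\lambda)
\]
with an absolute constant $C$.

As $\nu\to0$ we have $c_0\to-1$ and $\ii\nu\,\Gamma(-a)\to1$. Suppose that $F$ has a zero for each $\nu$ in a sequence tending to $0$. At these zeros \eqref{eq-J} gives $\lambda=O(|\nu|)$. Hence $J\to0$ and $\Gamma(-a)\lambda^a\to1$. It follows that $\lambda/|\nu|\to1$, and so $\lambda^{\ii\nu}\to1$. But then the real part of $\Gamma(-a)\lambda^a$ tends to $0$, a contradiction.

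Thus $F$ has no zeros for small $\nu\ne0$. By \eqref{eq-J}, $|F|/|z|^2$ has a positive limit at infinity. Completeness and integrability follow from \eqref{eq-F}, and \eqref{eq-mean} gives $T=4\pi$.
\end{proof}

\section{Approximation of metrics by stationary surfaces}

\subsection{A graph and three lemmas}

Let $(M,g_0)$ be non-compact. Exhaust $M$ by compact, connected, smoothly bounded domains $W_n\subset\operatorname{int}W_{n+1}$, $n\ge1$, such that $W_1$ is a disc and no component of $M\setminus W_n$ is relatively compact. Put $W_0=\emptyset$ and $U_n=\operatorname{int}W_n\setminus W_{n-1}$. Mark one point, called a \emph{vertex}, on each boundary circle of each $W_n$.

For $n\ge2$, each component $C$ of $\overline{U_n}$ has both inner boundary circles (in $\partial W_{n-1}$) and outer ones (in $\partial W_n$). Choose finitely many smooth arcs, with disjoint interiors in $C\cap U_n$ and with endpoints at inner vertices, which together with the inner circles form a spine of $C$. The rest of $C$ consists of one collar for each outer circle. Join each outer vertex to an inner vertex by one more arc across its collar.

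All these arcs are the edges of a locally finite graph $\Sigma$. By induction, $\Sigma\cap W_n$ is connected and its fundamental group maps onto $\pi_1(W_n)$. So $\Sigma$ is as in Lemma~\ref{lem-bonnet}. Also, every component of $U_n\setminus\Sigma$ is adjacent to an arc of $\partial W_n$. Fix a frame at each vertex and a lift $\tilde c$ of each edge $c$.

A \emph{system of discs} is a family of pairwise disjoint, smoothly bounded closed discs $D_i$, each lying in some $U_n\setminus\Sigma$, with finitely many in each $U_n$.

The first lemma closes the periods. For a continuous function $f$ on $\tilde c$, let $H_c(u,\ee^fA)$ be the transport computed with $\ee^fA,\ee^{-f}B$ in place of $A,B$. Fix a Euclidean norm on the Lie algebra $\mathfrak g$ of $G$.

\begin{lemma}\label{lem-control}
Let $A$ be admissible and let $c$ be an edge. There are a closed ball $\Xi_c\subset\mathfrak g$ centered at $0$, a number $\delta_c>0$, and a continuous family of continuous functions $f_{c,\xi}$ on $\tilde c$, $\xi\in\Xi_c$, vanishing at the endpoints, with the following property. If $|u|+|\dd u|\le\delta_c$ on $c$ and $|f-f_{c,\xi}|\le\delta_c$ on $\tilde c$, then $H_c(u,\ee^fA)$ lies in the domain of the logarithmic chart at $1\in G$, and
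\[
\xi-\log H_c(u,\ee^fA)\in\Xi_c .
\]
\end{lemma}

The second is a Runge theorem with parameters.

\begin{lemma}\label{lem-runge}
Let $\{D_i\}$ be a system of discs, let $S=\Sigma\cup\bigcup D_i$, and let $\widetilde S\subset\tM$ be its preimage. Let $\mathcal K$ be a compact metric space and let $(k,p)\mapsto f^\circ_k(p)$ be continuous on $\mathcal K\times\widetilde S$. Assume that each $f_k^\circ$ satisfies $f_k^\circ\circ I=-\overline{f_k^\circ}$, vanishes over the vertices, and is constant on each lift of each disc. Then for any numbers $\delta_n>0$ there is a continuous map $k\mapsto f_k\in\mathcal O_-$ with $|f_k-f_k^\circ|<\delta_n$ over $S\cap\overline{U_n}$ for all $k$ and $n$.
\end{lemma}

Here $\mathcal O_-$ carries the topology of locally uniform convergence. The proofs of these two lemmas are in Appendices A and B.

The third lemma provides an approximate inverse of $\Delta_0$. For $E\in L^\infty_{\rm loc}(M,\C)$ let
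\[
\|E\|_n=\sup\Big|\int_{U_n}E\,\tau\,\dd M_0\Big|,
\]
where $\tau$ runs over the functions with $|\tau|\le1$ and Lipschitz constant at most $1$. For positive sequences $b=(b_n)$ and $\eta=(\eta_n)$ put
\[
\mathcal E(b,\eta)=\{E:\ |E|\le b_n\text{ a.e. on }U_n\text{ and }\|E\|_n\le\eta_n\text{ for all }n\}.
\]
This is a non-empty, convex, compact, metrizable subset of $\prod_nL^\infty(U_n)$, with the product of the weak-$*$ topologies.

\begin{lemma}\label{lem-parametrix}
Let $Z\subset M$ be closed and discrete. There are linear operators $P,R$ on $L^\infty_{\rm loc}(M,\C)$, commuting with conjugation, and a closed set $Y$ disjoint from $Z$, such that:
\begin{enumerate}
\item[(a)] $PE\in W^{2,p}_{\rm loc}$ for all $p<\infty$, $RE$ is smooth with support in $Y$, and $\Delta_0PE=E-RE$;
\item[(b)] $P$ and $R$ are continuous from each $\mathcal E(b,\eta)$ to $C^1_{\rm loc}(M,\C)$;
\item[(c)] given $b$ and a positive continuous function $\varepsilon$, there is $\eta$, with $\sum\eta_n$ as small as we wish, such that $|PE|+|\dd PE|+|RE|<\varepsilon$ on $M$ for all $E\in\mathcal E(b,\eta)$.
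\end{enumerate}
\end{lemma}

\begin{proof}
Take a locally finite cover by relatively compact coordinate discs $V_j$ and a subordinate partition of unity $\chi_j$. Choose $\chi_j'\in C_c^\infty(V_j)$ equal to $1$ near $\operatorname{supp}\chi_j$ and constant near each point of $Z$. Let $P_jE$ be the logarithmic potential of $\chi_jE\,\dd M_0$ in $V_j$, so that $\Delta_0P_jE=\chi_jE$. Put
\[
PE=\sum_j\chi_j'P_jE,\qquad RE=-\sum_j\big(2\langle\dd\chi_j',\dd P_jE\rangle+P_jE\,\Delta_0\chi_j'\big),
\]
and $Y=\bigcup_j\operatorname{supp}\dd\chi_j'$. Since $P_jE$ is harmonic near $\operatorname{supp}\dd\chi_j'$, (a) holds. The embedding $W^{2,p}\subset C^1$ is compact on bounded domains for $p>2$. So $P$ and $R$ turn locally bounded weak-$*$ convergence into $C^1_{\rm loc}$ convergence, which is (b).

For (c), write $E=\sum_nE1_{U_n}$. The images of the $n$-th term under $P$ and $R$ are supported in a fixed compact set, and these compact sets form a locally finite family. Functions on $U_n$ that are bounded by $b_n$ and satisfy $\|\cdot\|_n\to0$ tend to $0$ weak-$*$. Hence for all small $\eta_n$ the $n$-th term contributes less than $2^{-n-1}\varepsilon$.
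\end{proof}

\subsection{Immersions with prescribed modulus of curvature}

\begin{proposition}\label{prop-main}
Suppose that $A$ is admissible and $|K_0|\le\frac12|\rho_A|$ on $M$. Then the conclusion of Theorem~B holds, with an immersion satisfying in addition
\[
|-K+\ii K^\perp|\,\dd M=|\rho_A|\,\ee^{-2v}\dd M_0 .
\]
\end{proposition}

\begin{proof}
Write $\rho=\rho_A$.

\medskip\noindent
\textbf{Step 1: the parameter space.} Apply Lemma~\ref{lem-control} to each edge, and Lemma~\ref{lem-parametrix} to $Z=\{\rho=0\}$. Decrease $\varepsilon$ so that
\[
\varepsilon\le\tfrac1{20},\qquad\int_M\varepsilon\,\dd M_0<\tfrac12\varepsilon_0,\qquad
\varepsilon\le\tfrac1{10}|\rho|\text{ on }Y,\qquad\varepsilon\le\delta_c\text{ on each edge }c .
\]
Let $b_n=2\max_{\overline{U_n}}|\rho|$. Choose $\eta$ by Lemma~\ref{lem-parametrix}(c) with $\sum\eta_n<\frac12\varepsilon_0$, and put $\mathcal E=\mathcal E(b,\eta)$. For $E\in\mathcal E$ define
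\[
\rho_E=\rho\,\ee^{-2PE},\qquad\kappa_E=-K_0-RE .
\]
Then $|\kappa_E|\le0.6|\rho|$ and $0.9|\rho|\le|\rho_E|\le1.2|\rho|$. In particular,
\begin{equation}\label{eq-slack}
|\kappa_E|\le\tfrac23|\rho_E|,\qquad|\rho_E|+|\kappa_E|\le b_n\ \text{ on }U_n .
\end{equation}

\medskip\noindent
\textbf{Step 2: the phases.} We claim that for each $n$ there are finitely many disjoint discs $D_i\subset U_n\setminus\Sigma$, continuous functions $\beta_i:\mathcal E\to\R$, and $\delta_n>0$ with the following property. Let $E\in\mathcal E$, and let $\beta$ be a real measurable function on $U_n$ with $|\beta-\beta_i(E)|\le2\delta_n$ on each $D_i$. Then $E'=\ee^{\ii\beta}\rho_E-\kappa_E$ satisfies
\begin{equation}\label{eq-small}
\|E'\|_n\le\eta_n,\qquad\int_{U_n}|\re E'|\,\dd M_0\le\eta_n .
\end{equation}

Let $m$ be a large integer. A number $\zeta$ with $|\zeta|\le\frac23$ can be written as
\[
\zeta=t\ee^{\ii\alpha}+(1-t)\ee^{-\ii\alpha},\qquad\alpha=\arccos\re\zeta,\quad t\in[0,1],
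\]
with $\alpha$ and $t$ continuous in $\zeta$. Fix a continuous function $s:\R\to[-1,1]$ equal to $-1$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define continuous functions
\[
\vartheta_l(\zeta)=\alpha\,s(mt-l),\qquad l=1,\dots,m .
\]
They equal $\alpha$ for $l\le mt$ and $-\alpha$ for $l\ge mt+1$. Therefore
\begin{equation}\label{eq-average}
\Big|\frac1m\sum_l\big(\ee^{\ii\vartheta_l(\zeta)}-\zeta\big)\Big|\le\frac2m,\qquad
\frac1m\sum_l\big|\re\big(\ee^{\ii\vartheta_l(\zeta)}-\zeta\big)\big|\le\frac2m .
\end{equation}

By Vitali's covering theorem, $U_n\setminus(\Sigma\cup Z)$ contains finitely many disjoint closed coordinate discs $C$, of diameter at most $1/m$, which fill $U_n$ up to area $1/m$. Cut each $C$ into $m$ sectors of equal area. Inside the $l$-th sector take a smoothly bounded closed disc $D_{C,l}$ filling all but a fraction $1/m$ of its area. Choose a point $p\in C$ and a value of $\arg\rho(p)$. Put $\delta_n=1/m$ and
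\[
\zeta=\frac{\kappa_E(p)}{|\rho_E(p)|},\qquad
\beta_{C,l}(E)=\vartheta_l(\zeta)-\arg\rho(p)+2\im PE(p).
\]
This is well defined by \eqref{eq-slack} and continuous in $E$.

Since $\mathcal E$ is compact, the functions $\rho_E$ and $\kappa_E$ are equicontinuous on $\overline{U_n}$. Thus on $D_{C,l}$ we have
\[
E'=|\rho_E(p)|\big(\ee^{\ii\vartheta_l(\zeta)}-\zeta\big)+o(1)\qquad(m\to\infty),
\]
uniformly in $E,\beta,C,l$. Everywhere on $U_n$ we have $|E'|\le b_n$. By \eqref{eq-average}, the means of $E'$ and of $|\re E'|$ over $C$ tend to $0$ uniformly. The test functions in $\|\cdot\|_n$ vary by at most $1/m$ on $C$. So \eqref{eq-small} holds for large $m$, and the claim is proved.

\medskip\noindent
\textbf{Step 3: a fixed point.} The discs of Step~2, for all $n$, form a system of discs. Decrease $\delta_n$ so that $\delta_n\le\delta_c$ for each edge $c\subset\overline{U_n}$. The space
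\[
\mathcal K=\mathcal E\times\prod_c\Xi_c
\]
is a compact, convex, metrizable subset of a locally convex space. For $k=(E,(\xi_c))\in\mathcal K$ define $f_k^\circ=\frac{\ii}{2}\beta_i(E)$ on both lifts of $D_i$, and $f_k^\circ=f_{c,\xi_c}$ on $\tilde c$. Extend it to $I\tilde c$ by $f_k^\circ\circ I=-\overline{f_k^\circ}$. Let $f_k\in\mathcal O_-$ be given by Lemma~\ref{lem-runge}, and put
\[
\Psi(k)=\Big(\ee^{2\ii\im f_k}\rho_E-\kappa_E,\ \big(\xi_c-\log H_c(PE,\ee^{f_k}A)\big)_c\Big).
\]
By \eqref{eq-slack}, \eqref{eq-small} and Lemma~\ref{lem-control}, $\Psi$ maps $\mathcal K$ into itself. It is continuous by Lemma~\ref{lem-parametrix}(b) and Lemma~\ref{lem-runge}. The Schauder--Tychonoff theorem gives a fixed point $k$.

At this point put $u=PE$ and $f=f_k$. Then $H_c(u,\ee^fA)=1$ for all edges, and
\[
\Delta_0u=E-RE=\ee^{2\ii\im f}\rho\,\ee^{-2u}+K_0 .
\]
By \eqref{eq-phase}, this is equation \eqref{eq-liouville} for $\ee^fA$. Elliptic regularity shows that $u$ is smooth, and Lemma~\ref{lem-bonnet} gives the immersion. Its conformal factor $v=\re u$ satisfies $|v|+|\dd v|<\varepsilon$, and $|\rho_{\ee^fA}|=|\rho_A|$. Finally, $K_0\dd M_0-K\dd M=\Delta_0v\,\dd M_0$, and \eqref{eq-small} gives
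\[
\int_M|\Delta_0v|\,\dd M_0\le\int_M\big(|\re E|+|RE|\big)\dd M_0\le\sum\eta_n+\int_M\varepsilon\,\dd M_0<\varepsilon_0 .\qedhere
\]
\end{proof}

\subsection{Arbitrary metrics}

\begin{proof}[Proof of Theorem~B]
We first move the curvature into a system of discs. Take any admissible $A_1$, and let $Z$ be the zero set of $\rho_{A_1}$. We may assume $\varepsilon\le1$ and $\int\varepsilon\,\dd M_0<\varepsilon_0/4$. Put $b_n=1+\max_{\overline{U_n}}|K_0|$. Choose $\eta$ by Lemma~\ref{lem-parametrix}(c) for the function $\varepsilon/2$, with $\sum\eta_n<\varepsilon_0/4$.

By Vitali's theorem there are a system of discs $\{D_i\}$ avoiding $Z$, and a smooth function $\chi:M\to[0,1]$ equal to $1$ outside these discs, such that $b_n\int_{U_n}\chi\,\dd M_0\le\eta_n$ for all $n$. The map
\[
E\mapsto\chi\,(K_0+RE)
\]
sends the set of real elements of $\mathcal E(b,\eta)$ continuously into itself. So it has a fixed point $E$, which is smooth. The smooth function $v_1=PE$ satisfies
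\[
K_0-\Delta_0v_1=(1-\chi)(K_0+RE),\qquad|v_1|+|\dd v_1|<\frac\varepsilon2,\qquad
\int_M|\Delta_0v_1|\,\dd M_0<\frac{\varepsilon_0}2 .
\]
Hence the curvature $K_1$ of $g_1=\ee^{2v_1}g_0$ is supported in $\bigcup D_i$.

By Lemma~\ref{lem-runge}, with $\mathcal K$ a point, there is $f\in\mathcal O_-$ with $\im f$ as large as we wish on each $D_i$. By \eqref{eq-phase} we can then arrange that $A=\ee^{-\ii f}A_1$ satisfies $|K_1|\le\frac12|\rho_A|$, where $\rho_A$ is computed with $g_1$. Applying Proposition~\ref{prop-main} to $g_1$ with sufficiently small tolerances finishes the proof.
\end{proof}

\begin{remark}\label{rem-total}
Suppose that $g_0$ is complete and $K_0$ is integrable. In Theorem~B or Proposition~\ref{prop-main}, choose $\varepsilon\le1$ with $\int_{\partial W_n}\varepsilon\to0$. Then the immersion is complete, $K$ is integrable, and
\[
\int_MK\dd M=\int_MK_0\dd M_0,
\]
because $\int_{W_n}\Delta_0v\,\dd M_0\to0$ by the divergence theorem.
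\end{remark}

\section{The range of the total curvature}

\begin{proof}[Proof of Theorem~A]
\textbf{Necessity.} The inequality $T\ge-2\pi\chi(M)$ is in Theorem~\ref{thm-huber}. Suppose that $M=\C$, that the surface is not flat, and that $K$ and $K^\perp$ are integrable. By \eqref{eq-metric},
\[
|-K+\ii K^\perp|\dd M=16|Q|\ee^{-2\omega}\dd\sigma,\qquad Q=\phi'\psi'(h')^2 .
\]
So $Q$ is locally bounded, hence entire, and $Q\not\equiv0$. The circular means of $\log|Q|$ are non-decreasing, and thus bounded below for $r\ge1$. Jensen's inequality and \eqref{eq-mean} give, for some $C>0$,
\[
\infty>\int_{|z|>1}|Q|\ee^{-2\omega}\dd\sigma\ge C\int_1^\infty\ee^{-2\omega^\sharp(r)}r\,\dd r=C\int_1^\infty r^{1-T/\pi+o(1)}\dd r .
\]
Hence $T\ge2\pi$.

\medskip\noindent
\textbf{Existence in (1).} Near each of the $r$ punctures take a local coordinate $\zeta$ centered there, and write $w=t+\ii\vartheta=-\log\zeta$. For $m\ge0$ choose a conformal metric $g_0$ on $M$ with
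\begin{equation}\label{eq-cone}
g_0=\ee^{2mt}|\dd w|^2\quad\text{near every puncture}.
\end{equation}
It is complete and flat outside a compact set. The Gauss--Bonnet formula gives
\[
-\int K_0\dd M_0=2\pi\big(rm-\chi(M)\big),
\]
which equals $T$ for a suitable $m\ge0$. Now apply Theorem~B and Remark~\ref{rem-total}.

\medskip\noindent
\textbf{Existence in (2).} By Proposition~\ref{prop-main} and Remark~\ref{rem-total}, it suffices to find a complete conformal metric $g_0$ with $-\int K_0\dd M_0=T$, and an admissible $A$, such that
\begin{equation}\label{eq-need}
\int_M|\rho_A|\dd M_0<\infty,\qquad|K_0|\le C|\rho_A|\ \text{ for some constant }C .
\end{equation}
Indeed, multiplying $A$ by a large constant then gives $|K_0|\le\frac12|\rho_A|$. Note that $|\rho_A|\dd M_0=8|AB|\ee^{-2\omega_0}\dd\sigma$.

\medskip\noindent
$\bullet$~~\textbf{Case 1: $\chi(M)<0$.} We choose $A$ meromorphic on the compactification of $\tM$ and holomorphic on $\tM$, so that its pole orders at the two punctures over any end of $M$ add up to at most $3$.

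If the components of $\tM$ have positive genus, take $A$ without poles. If $M$ is a punctured projective plane, then $\tM$ is a sphere with at least four punctures, and we take $A$ with simple poles at four of them. If $M$ is a punctured sphere, it has at least three ends. Over three of them we take poles of orders $(2,1,1)$ on one sheet and $(1,2,1)$ on the other.

Then $AB=O(\ee^{-t})\dd w^4$ at every end. So $\rho_A$ is integrable for the metrics \eqref{eq-cone}, for every $m\ge0$. We may choose $g_0$ flat near the finitely many zeros of $\rho_A$ as well. Then $K_0$ has compact support in $\{\rho_A\ne0\}$, and \eqref{eq-need} holds.

\medskip\noindent
$\bullet$~~\textbf{Case 2: $\chi(M)=0$.} Now $M$ is the cylinder $\C/2\pi\ii\mathbb Z$, with coordinate $w=t+\ii\vartheta$, or its quotient by $w\mapsto-\bar w+\pi\ii$. Take $A$ with $|A|=|B|=|\dd w|^2$, namely the square of the natural coordinate differential on each component of $\tM$. For $T>0$ the metric \eqref{eq-cone} has $m>0$, and \eqref{eq-need} holds.

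For $T=0$ take the complete metric $g_0=(1+t^2)|\dd w|^2$. Then
\[
K_0=\frac{t^2-1}{(1+t^2)^3},\qquad|\rho_A|=\frac8{(1+t^2)^2},\qquad\int K_0\dd M_0=0,
\]
and \eqref{eq-need} holds again.

\medskip\noindent
$\bullet$~~\textbf{Case 3: $M=\C$.} Take $A$ with $|A|=|B|=|\dd z|^2$ in the same way. For $T>2\pi$ let $g_0=|z|^{T/\pi}|\dd z|^2$ on $|z|\ge2$. For $T=2\pi$ let $g_0=(|z|\log|z|)^2|\dd z|^2$ on $|z|\ge2$. Extend $g_0$ to a smooth conformal metric on $\C$.

In both cases $g_0$ is complete and $\ee^{-2\omega_0}$ is integrable. On $|z|>2$ we have $K_0=0$ in the first case and $K_0=\ee^{-4\omega_0}=\frac18|\rho_A|$ in the second. So \eqref{eq-need} holds, and $-\int K_0\dd M_0=T$ by \eqref{eq-mean}.
\end{proof}

\begin{corollary}
For every $T\in[-2\pi,2\pi)$ there is a complete stationary immersion of $\C$ with $\int|K|\dd M<\infty$, $-\int K\dd M=T$ and $\int|K^\perp|\dd M=\infty$.
\end{corollary}

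\begin{proof}
Take a non-flat immersion from Theorem~A(1) and apply Theorem~A(2).
\end{proof}

\begin{remark}
The immersions constructed in Section~4 send all vertices of $\Sigma$ to one point, so they are neither proper nor embedded. We do not determine the range of the total curvature under either of those extra conditions. Nor do we address the conjecture in \cite{MW} that $2\pi(g+3)$ is attained by algebraic surfaces for every $g$.
\end{remark}

\section{Surfaces with one meromorphic Gauss map}

\begin{proposition}\label{prop-one}
Let $\bx$ be a complete oriented stationary surface with $\int|K|\dd M<\infty$. If one of its Gauss maps is non-constant and extends meromorphically to a puncture, then $\bx_z\dd z$ extends meromorphically to that puncture.
\end{proposition}

\begin{proof}
A reflection of $\R^4_1$ interchanges $\phi$ and $\psi$, and Lorentz transformations act on $\phi$ by arbitrary M\"obius transformations. So we may assume that the puncture is $z=0$ and that $\phi=z^m$ with $m\ge1$.

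Use the decomposition of Theorem~\ref{thm-huber} on a disc of diameter less than $1$ on which $\Delta\omega$ has $L^1$ norm less than $\pi$. By Jensen's inequality, the exponential of the potential term is integrable. Hence $|z|^N\ee^{\omega}$ is integrable near $0$ for some $N>0$.

The functions $a=h'$ and $b=\psi h'$ are linear combinations of components of $\bx_z$, so they are holomorphic on the punctured disc. By \eqref{eq-metric}, the function $F=\bar z^ma-b$ satisfies
\[
|F|=\tfrac12\ee^\omega,\qquad F_{\bar z}=m\bar z^{m-1}a .
\]
For small $z_0\ne0$ let $\chi$ be a standard radial bump function of integral $1$, scaled to the disc $|z-z_0|<|z_0|/2$. The mean value property gives
\[
a(z_0)=\int\chi a\,\dd\sigma=-\int F\,\partial_{\bar z}\Big(\frac{\chi}{m\bar z^{m-1}}\Big)\dd\sigma=O\big(|z_0|^{-N-m-2}\big).
\]
Then $b(z_0)=\int\chi(\bar z^ma-F)\dd\sigma$ is also bounded by a power of $1/|z_0|$. So $a$ and $b$ are meromorphic at $0$. The components of $\bx_z$ are linear combinations of $a,b,\phi a,\phi b$, and the conclusion follows.
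\end{proof}

\begin{proof}[Proof of Theorem~C]
The surface is not flat, so by \eqref{eq-metric} neither Gauss map is constant. It is finitely punctured by Theorem~\ref{thm-huber}. By the big Picard theorem, the given Gauss map extends meromorphically to all punctures (of the double cover, if $M$ is non-orientable). Proposition~\ref{prop-one} shows that the surface is algebraic. The classification \cite[Theorem~A]{MW}, quoted in the Introduction, now applies.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma~\ref{lem-control}]
First take $u=0$. Parametrize $\tilde c$ by arc length $s$, and use the frame with $e_1=\tilde c\,'$. Write $A(s),B(s)$ for the values of the differentials on $e_1$. They have finitely many zeros. By \eqref{eq-structure}, the position and frame $\Phi(s)\in G$ satisfy
\begin{equation}\label{eq-ode}
\Phi'=\Phi\,\big(X(s)+N(\ee^fA)+N^*(\ee^{-f}B)\big).
\end{equation}
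Here $X(s)$ is the unit infinitesimal translation along $e_1$ plus the infinitesimal rotation given by the geodesic curvature. For $\zeta\in\C$, the map $N(\zeta)$ is
\[
e_1\mapsto2(\re\zeta)\by^*,\quad e_2\mapsto-2(\im\zeta)\by^*,\quad
\by\mapsto-2\re\big(\zeta(e_1+\ii e_2)\big),\quad\by^*\mapsto0,
\]
and $N^*(\zeta)$ is obtained by interchanging $\by$ and $\by^*$. The groups $\exp N(\C)$ and $\exp N^*(\C)$ consist of the null rotations fixing $\by^*$ and $\by$. Under $SO^+(3,1)\cong PSL(2,\C)$ they are the upper and lower triangular unipotent subgroups.

\medskip\noindent
\textbf{Step 1: inserting Lorentz transformations.} Choose interior parameters $s_1<s_2<s_3<s_4$ with $AB\ne0$ on $[s_1,s_4]$. For $j=1,2,3$ let $H_j=(R_j,\mathbf b_j)\in G$ be the transport over $[s_j,s_{j+1}]$ with $f=0$. If the $s_j$ are close together, then $\mathbf b_j/(s_{j+1}-s_j)$ is close to $e_1$, so each $\mathbf b_j$ is spacelike. Let $H_0,H_4$ be the transports over the first and last intervals, including the changes of frame at the vertices. We claim that the map
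\[
\Pi:SO^+(3,1)^4\to G,\qquad(L_1,\dots,L_4)\mapsto H_0L_1H_1L_2H_2L_3H_3L_4H_4
\]
is a submersion at some preimage of $1$.

In the variables $\Lambda_1=L_1$, $\Lambda_{j+1}=\Lambda_jR_jL_{j+1}$ we have
\[
H_0^{-1}\,\Pi\,H_4^{-1}=\big(\Lambda_4,\ \Lambda_1\mathbf b_1+\Lambda_2\mathbf b_2+\Lambda_3\mathbf b_3\big).
\]
The vector $\mathbf a_j=\Lambda_j\mathbf b_j$ ranges over the whole quadric $\langle\mathbf a_j,\mathbf a_j\rangle=r_j$, where $r_j=\langle\mathbf b_j,\mathbf b_j\rangle>0$, and the tangent space of the quadric is $\mathbf a_j^\perp$. So it suffices to write an arbitrary $\mathbf w\in\R^4_1$ as $\mathbf a_1+\mathbf a_2+\mathbf a_3$ with $\mathbf a_1,\mathbf a_2$ linearly independent.

Choose $\mathbf a_3$ so that $\mathbf w'=\mathbf w-\mathbf a_3$ is spacelike. This is clear if $\mathbf w=0$. Otherwise it is possible because $\langle\mathbf w,\cdot\rangle$ is unbounded in both directions on the quadric. Put
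\[
\mathbf a_1=\frac{\langle\mathbf w',\mathbf w'\rangle+r_1-r_2}{2\langle\mathbf w',\mathbf w'\rangle}\,\mathbf w'+\mathbf n,\qquad\mathbf a_2=\mathbf w'-\mathbf a_1,
\]
where $\mathbf n\ne0$ is orthogonal to $\mathbf w'$ and chosen so that $\langle\mathbf a_1,\mathbf a_1\rangle=r_1$. Such an $\mathbf n$ exists because $(\mathbf w')^\perp$ is Lorentzian. Then $\langle\mathbf a_2,\mathbf a_2\rangle=r_2$, and $\mathbf a_1,\mathbf a_2$ are independent. This proves the claim.

Consequently, on a ball $\Xi_c\subset\mathfrak g$ of small radius $r$ there are continuous maps $L_j(\xi)$ with $\Pi(L_1(\xi),\dots,L_4(\xi))=\exp\xi$. We take $r$ so small that the logarithmic chart contains the ball of radius $2r$.

\medskip\noindent
\textbf{Step 2: factorization.} A matrix in $SL(2,\C)$ with non-zero lower left entry is uniquely and smoothly a product of an upper, a lower and an upper unipotent matrix. Any other matrix acquires such an entry after multiplication by a fixed lower unipotent matrix. So, after decreasing $r$, each $L_j(\xi)$ is a product of a fixed finite sequence of factors $\exp N(\zeta(\xi))$ or $\exp N^*(\zeta(\xi))$, with continuous functions $\zeta$.

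Split each factor as $\exp N(\zeta+C)\exp N(-C)$ with a large constant $C$, and similarly for $N^*$. We may then assume that each $\zeta$ is non-vanishing and has a continuous logarithm on $\Xi_c$.

\medskip\noindent
\textbf{Step 3: the controls.} Assign to the factors of $L_j$ consecutive intervals of length $\tau$, starting at $s_j$. On the interval of a factor $\exp N(\zeta)$ put
\[
f=\log\frac{\zeta(\xi)}{\tau A(s)} .
\]
There $\ee^fA=\zeta/\tau$ and $\ee^{-f}B=O(\tau)$. By \eqref{eq-ode}, the transport over this interval tends to $\exp N(\zeta)$ as $\tau\to0$, uniformly in $\xi$. For a factor $\exp N^*(\zeta)$ use $f=-\log(\zeta/(\tau B))$. Put $f=0$ elsewhere. For small $\tau$ we obtain
\[
|\log H_c(0,\ee^fA)-\xi|<r/3\qquad\text{for all }\xi\in\Xi_c .
\]

Fix such a $\tau$. Multiply $f$ by a continuous function with values in $[0,1]$ which vanishes at the jump points and equals $1$ outside a set of very small length. This changes the coefficients of \eqref{eq-ode} arbitrarily little in $L^1$. It gives a continuous family $f_{c,\xi}$ with error less than $2r/3$.

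Finally, the transport depends continuously on $u,\dd u,f$, and $\Xi_c$ is compact. So there is $\delta_c>0$ for which the perturbations in the statement keep the error at most $r$.
\end{proof}

\section{Appendix B}

We use Bishop's form of Mergelyan's theorem \cite{Bishop}. \emph{Let $L$ be a compact subset of an open Riemann surface $X$ such that $X\setminus L$ has no relatively compact component. Then every function continuous on $L$ and holomorphic in its interior is a uniform limit on $L$ of functions holomorphic on $X$.} One can also match the values at finitely many points of $L$, by adding a small combination of fixed interpolating functions.

\begin{proof}[Proof of Lemma~\ref{lem-runge}]
We may assume that $\delta_n$ decreases. Put $S_n=W_{n-1}\cup(S\cap\overline{U_n})$. Every component of $U_n\setminus\Sigma$ is adjacent to an arc of $\partial W_n$, and it stays connected when finitely many disjoint closed discs are removed. Hence $M\setminus S_n$ has no relatively compact component. The same is true for the preimage $\widetilde S_n$ in $\tM$.

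Starting from $f_k^0=0$, we construct continuous families $f_k^n\in\mathcal O_-$ that vanish over the vertices in $W_n$. Given $f_k^{n-1}$, let $F_k$ be equal to $f_k^{n-1}$ over $W_{n-1}$ and to $f_k^\circ$ over $S\cap\overline{U_n}$. These two sets meet only at vertices, where both functions vanish. So $F_k$ is continuous on $\widetilde S_n$, holomorphic in its interior, and continuous in $k$.

Put $\epsilon_n=2^{-n-1}\delta_n$. Cover $\mathcal K$ by finitely many open sets $O_j$, with points $k_j\in O_j$, such that $|F_k-F_{k_j}|<\epsilon_n/2$ for $k\in O_j$. By Bishop's theorem, approximate $F_{k_j}$ within $\epsilon_n/2$ on $\widetilde S_n$ by a holomorphic function $\varphi_j$ on $\tM$ which vanishes over the vertices in $W_n$. Replacing $\varphi_j$ by $\frac12(\varphi_j-\overline{\varphi_j\circ I})$ preserves these properties and puts it in $\mathcal O_-$. With a partition of unity $\lambda_j$ subordinate to $\{O_j\}$, set
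\[
f_k^n=\sum_j\lambda_j(k)\varphi_j .
\]
Then $|f_k^n-F_k|<\epsilon_n$ on $\widetilde S_n$.

In particular, $|f_k^n-f_k^{n-1}|<\epsilon_n$ over $W_{n-1}$. So $f_k^n$ converges locally uniformly, and uniformly in $k$, to a continuous family $f_k\in\mathcal O_-$. Over $S\cap\overline{U_n}$ we have $|f_k-f_k^\circ|\le\sum_{l\ge n}\epsilon_l<\delta_n$.
\end{proof}

\end{document}
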